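# Separability temperatures of multipartite Werner-type states

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Werner-type state is the thermal state of a projector Hamiltonian, and it becomes fully separable above a certain temperature. The growth of this temperature with the number $n$ of parties is studied in two settings: (a) for the most robust ground state, and (b) for a typical one. In the first setting the temperature is shown to lie, up to polynomial factors, between $(4/3)^{n/2}$ and $(3/2)^{n/2}$ times the coupling constant, whatever the local dimensions are. For qubits, $3/2$ is lowered to $1.498$. Both the upper and the lower bounds improve exponentially on the earlier ones. The upper bound comes from an inequality for entanglement witnesses, which also determines the exponent of the largest separable ball around the completely mixed state in every local dimension. In the second setting the exponent is found exactly: for $q$-level parties, the temperature grows as $[1+(q-1)/q^2]^{n/2}$.

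&nbsp;

Two questions arise when an entangled pure state of many parties is mixed with white noise. The first is how much noise removes the entanglement of every such state. The second is how much is needed for a typical one. The first has been open since the debate on entanglement in NMR quantum computing [1]. Abe, Usha Devi and Rajagopal [2] observed that these mixtures, which generalize the Werner state [3], are canonical ensembles, so that the noise threshold is a temperature. They evaluated this temperature for two bipartite families whose thresholds were known.

In this article, we bound the separability temperature for an arbitrary number of parties with arbitrary local dimensions. We first derive an inequality that holds for all entanglement witnesses and gives the upper bounds. We then treat two examples: a family of states more robust than any known before, and random states, for which our upper and lower estimates have the same exponent.

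Consider $n\ge2$ parties, each of finite dimension at least two, and let $d$ be the total dimension. For a unit vector $|\psi\rangle$ we write $\psi=|\psi\rangle\langle\psi|$. With $H=-g\psi$, $g>0$, and the unit Boltzmann constant, the Werner-type state is [2]

$$
x\psi+(1-x)\frac Id=\frac{e^{-H/T}}{\mathrm{Tr}\,e^{-H/T}},\qquad x=\frac{e^{g/T}-1}{d-1+e^{g/T}}. \tag{1}
$$

Throughout, *separable* means fully separable, that is, a sum of tensor products of $n$ positive operators. Let $R(\psi)$ be the least $r\geq0$ for which $rI+\psi$ is separable, so that $dR$ is the random robustness of Ref. [4]. The state in Eq. (1) is separable exactly when $x\le x_S$, or $T\ge T_S$, where

$$
x_S=\frac1{1+dR},\qquad T_S=\frac{g}{\ln(1+1/R)},\qquad R\le \frac{T_S}{g}\le R+\frac12 . \tag{2}
$$

Thus it suffices to estimate $R$.

A Hermitian operator $W$ is called *block-positive* if its expectation value is nonnegative in every product state. If $W\neq0$, its trace is then positive. An operator $X$ is separable if and only if $\mathrm{Tr}\,WX\ge0$ for all block-positive $W$ [5]. Therefore

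$$
R(\psi)=\sup_{W\neq0}\frac{-\langle\psi|W|\psi\rangle}{\mathrm{Tr}\,W}, \tag{3}
$$

where $W$ runs over the block-positive operators. We use the Hilbert-Schmidt product $\langle X,Y\rangle=\mathrm{Tr}\,X^\dagger Y$ and its norm $\|X\|_2$.

Let us recall what is known. For two parties, $R\le1/2$ [4], and the $n$-qubit GHZ state has $R=1/2$ [6], corresponding to $T_S=g/\ln3$. General upper bounds come from separable balls. Gurvits and Barnum proved that $I+X$ is separable for Hermitian $X$ with $\|X\|_2\le1$ if $n=2$ [7], and with $\|X\|_2\le2^{1-n/2}$ in general [8]. For $q$-level parties they enlarged the radius to the order $(2-1/q)^{-n/2}$ [9], which gives $R=O((2-1/q)^{n/2})$. Hildebrand improved the prefactor for qubits [10]; see Ref. [11] for a recent account of these radii. Aubrun and Szarek [12] showed that the exponent of the radius is optimal for qubits, and pointed out that an exponential gap remains for $q>2$.

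The best lower bound known to us follows from recent work of Slote, Volberg and Zhang [13]. For even $n$, they construct a traceless Hermitian operator $A$ on $n$ qubits, of norm at least $\frac12(3/\sqrt2)^n$, whose expectation values in product states lie in $[-1,1]$. Inserting $I\pm A$ in Eq. (3) shows that $R$ can be of the order $(9/8)^{n/2}$.

We shall prove the following four statements.

(i) *For arbitrary local dimensions, $I+X$ is separable whenever $X$ is Hermitian and $\|X\|_2\le(2/3)^{n/2-1}$. In particular, every $\psi$ satisfies*

$$
R(\psi)\le(3/2)^{n/2-1}. \tag{4}
$$

(ii) *Every pure state of $n$ qubits satisfies*

$$
R(\psi)\le1.498^{\,n/2}. \tag{5}
$$

(iii) *For arbitrary local dimensions, there is a state with*

$$
R(\psi)\ge\frac{(4/3)^{n/2}}{50\sqrt{n\ln 5n}}-\frac12 . \tag{6}
$$

(iv) *Let $\psi$ be a Haar-random state of $n$ parties of fixed dimension $q$. Put $\kappa=1+(q-1)/q^2$ and $L=3qn\ln9n$. With probability tending to one as $n\to\infty$,*

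$$
\frac{\kappa^{n/2}}{48\sqrt L}-\frac1d\le R(\psi)\le12\sqrt L\,\kappa^{n/2}. \tag{7}
$$

We begin with the inequality for witnesses. As in Refs. [8-10], the parties are added one at a time. What is new is the estimate for a single step, which does not depend on the dimension of the added party.

Call a seminorm $N$ on the operators of a composite system *admissible* if it comes from a positive semidefinite Hermitian form and satisfies $N(W')\le\mathrm{Tr}\,W'$ for every block-positive $W'$. For a system with no parties, the operators are complex numbers and the modulus is admissible. Suppose that $N$ is admissible for the parties $2,\dots,n$. Let

$$
W=\sum_{k,l}|k\rangle\langle l|\otimes W_{kl}
$$

be block-positive, where $|0\rangle,|1\rangle,\dots$ is any orthonormal basis of the first party. Put $w=\mathrm{Tr}\,W$ and $w_k=\mathrm{Tr}\,W_{kk}$. We claim that

$$
2\sum_{k,l}N(W_{kl})^2+N(\mathrm{Tr}_1W)^2\le3w^2, \tag{8}
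$$

$$
\sum_kN(W_{k0})^2\le\frac43\,w^2 . \tag{9}
$$

Both follow from the fact that $W(z)=\sum_{k,l}\bar z_kz_lW_{kl}$ is block-positive for every vector $z$, so that $N(W(z))\le\mathrm{Tr}\,W(z)$.

The left-hand side of Eq. (8) does not depend on the basis, so we may assume that the matrix $(\mathrm{Tr}\,W_{kl})$ is diagonal. Take $z_k=e^{i\theta_k}$ with independent uniform phases. Then $\mathrm{Tr}\,W(z)=w$. The functions $\bar z_kz_l$ with $k\ne l$ are orthonormal and have zero mean. Averaging $N(W(z))^2\le w^2$ therefore gives

$$
N(\mathrm{Tr}_1W)^2+\sum_{k\ne l}N(W_{kl})^2\le w^2. \tag{10}
$$

The numbers $N_k=N(W_{kk})$ satisfy $N_k\le w_k$, and the Schwarz inequality yields

$$
N(\mathrm{Tr}_1W)^2\ge\sum_kN_k^2-\sum_{k\neq l}N_kN_l=2\sum_kN_k^2-\Big(\sum_kN_k\Big)^2\ge2\sum_kN_k^2-w^2. \tag{11}
$$

That is, $2\sum_kN_k^2-N(\mathrm{Tr}_1W)^2\le w^2$. Adding twice Eq. (10) proves Eq. (8).

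For Eq. (9), keep the basis arbitrary, fix $k\neq0$, and take $z=r|0\rangle+r^{-1}e^{i\theta}|k\rangle$ with $r>0$. The average of $e^{i\theta}W(z)$ over $\theta$ is $W_{k0}$. By the triangle inequality, $N(W_{k0})$ is at most the average of $\mathrm{Tr}\,W(z)$, which is $r^2w_0+r^{-2}w_k$. Optimizing over $r$ gives $N(W_{k0})^2\le4w_0w_k$. The sum in Eq. (9) is thus at most $w_0^2+4w_0(w-w_0)$. This expression has the maximum $4w^2/3$, at $w_0=2w/3$.

The left-hand sides of Eqs. (8) and (9), multiplied by $1/3$ and $3/4$, are therefore squares of admissible seminorms for $n$ parties. The same is true of $\frac23\sum_{k,l}N(W_{kl})^2$. These three steps can be iterated in any order.

For a subset $S$ of the parties, let $W_S$ be the partial trace of $W$ over the complement of $S$. Define the single-party map $\mathcal L(X)=(2X+I\,\mathrm{Tr}X)/3$. Using Eq. (8) at every party, we obtain

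$$
\langle W,\mathcal L^{\otimes n}(W)\rangle=3^{-n}\sum_S2^{|S|}\,\mathrm{Tr}\,W_S^2\le(\mathrm{Tr}\,W)^2 . \tag{12}
$$

Next, let $\phi_S$ be a pure product state of the parties in $S$. We use Eq. (9) at these parties, with $|0\rangle$ the corresponding factor of $\phi_S$, and the third step at the others. The result is

$$
\mathrm{Tr}\,[W^2(\phi_S\otimes I)]\le(4/3)^{|S|}(3/2)^{n-|S|}(\mathrm{Tr}\,W)^2. \tag{13}
$$

Statement (i) now follows quickly. The bipartite ball of Ref. [7], applied to $X=-W/\|W\|_2$, shows that $\|\cdot\|_2$ is admissible for two parties. Starting there and using the third step $n-2$ times, we find

$$
\|W\|_2\le(3/2)^{n/2-1}\,\mathrm{Tr}\,W . \tag{14}
$$

Hence $\mathrm{Tr}\,W(I+X)\ge\mathrm{Tr}\,W-\|W\|_2\|X\|_2\ge0$ for every $X$ in the stated ball, and $I+X$ is separable. Taking $X$ proportional to $\psi$ gives Eq. (4).

We mention that this radius is essentially the best possible. By Theorem 3 of Ref. [12], no separable ball around $I$ for $n$ qubits has radius $C_0\sqrt{n\ln n}\,(2/3)^{n/2}$, where $C_0$ is an absolute constant. Local projections onto two-dimensional subspaces preserve separability, so the same restriction holds in all larger dimensions. The optimal radius is thus $(2/3)^{n/2}$ up to a factor $O(\sqrt{n\ln n})$, uniformly in the local dimensions. This closes the exponential gap left in Refs. [9,12].

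No ball can therefore improve the exponent in Eq. (4). To prove (ii), we use the fact that the perturbation is a projector. Let $W$ be block-positive on $n$ qubits with $\mathrm{Tr}\,W=1$, and let $\lambda$ be its operator norm. By Eq. (3), it is enough to bound $\lambda$. Let $\sigma$ be the projector onto an eigenvector of $W$ with eigenvalue $\pm\lambda$. We shall see that a large $\lambda$ requires the marginals of $\sigma$ to be fairly pure, and also to be far from pure product states, and that these requirements conflict.

For a positive operator $\rho$ on $m$ qubits, define

$$
P(\rho)=\sum_S\Big(\frac14\Big)^{|S|}\Big(\frac34\Big)^{m-|S|}\mathrm{Tr}\,\rho_S^2,\qquad
M(\rho)=\max_{S,\,\phi_S}\Big(\frac98\Big)^{|S|}\mathrm{Tr}\,\rho_S\phi_S , \tag{15}
$$

where the empty set is included, with $\rho_\emptyset=\mathrm{Tr}\,\rho$. Since $\lambda^2\sigma\le W^2$, Eq. (13) gives

$$
M(\sigma)\le(3/2)^n/\lambda^2 . \tag{16}
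$$

For a qubit, $\mathcal L$ is positive definite, with inverse $\mathcal L^{-1}(X)=\frac32(X-\frac14I\,\mathrm{Tr}X)$. Let $F$ be the swap of two copies of one party. Eq. (12) and the Schwarz inequality give

$$
\lambda^2=\langle W,\sigma\rangle^2\le\langle\sigma,(\mathcal L^{-1})^{\otimes n}(\sigma)\rangle=(3/2)^n\,\mathrm{Tr}\big[(\sigma\otimes\sigma)(F-\tfrac14)^{\otimes n}\big]. \tag{17}
$$

Because $\sigma$ is pure, $F^{\otimes n}(\sigma\otimes\sigma)=\sigma\otimes\sigma$. We may therefore replace each factor $F-\frac14$ by $1-\frac14F=\frac34+\frac14(1-F)$. On expanding the product, the term with $1-F$ on the subset $S$ is $\langle\sigma_S,\mathcal J^{\otimes |S|}(\sigma_S)\rangle$, where $\mathcal J(X)=I\,\mathrm{Tr}X-X$. For a qubit, $\mathcal J$ is self-adjoint with eigenvalues $\pm1$, so this term is at most $\mathrm{Tr}\,\sigma_S^2$. Consequently,

$$
\lambda^2\le(3/2)^nP(\sigma). \tag{18}
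$$

It remains to relate $P$ to $M$. We show that

$$
P(\rho)\le\gamma^m(\mathrm{Tr}\,\rho)^{2-\epsilon}M(\rho)^{\epsilon},\qquad \epsilon=\frac1{20},\quad\gamma=0.9985 . \tag{19}
$$

The quantity $P$ is a biased version of the acceptance probability of the product test [14], and an induction over the parties was applied to that test in Ref. [15].

For $m=0$, Eq. (19) is an equality. Assume it for $m-1$ qubits and, by homogeneity, let $\mathrm{Tr}\,\rho=1$. Let the first qubit have the marginal $s|0\rangle\langle0|+(1-s)|1\rangle\langle1|$, with $s\le1/2$. For a state $\phi$ of this qubit, the operator $\rho_\phi=\langle\phi|\rho|\phi\rangle$ acts on the remaining ones. By definition,

$$
M(\rho_\phi)\le\tfrac89M(\rho),\qquad M(\mathrm{Tr}_1\rho)\le M(\rho).
$$

We estimate $P(\rho)$ in two ways.

First, let $S$ be a subset of the remaining qubits, and let $U$ and $V$ be the marginals on $S$ of the diagonal blocks $\rho_{00}$ and $\rho_{11}$. Then $\rho_S=U+V$, while $\rho_{S\cup\{1\}}$ is a positive block matrix with diagonal blocks $U$ and $V$. Its off-diagonal block has squared norm at most $\|U\|_2\|V\|_2$. Both marginals therefore have norm at most $\|U\|_2+\|V\|_2$. Minkowski's inequality gives $P(\rho)^{1/2}\le P(\rho_{00})^{1/2}+P(\rho_{11})^{1/2}$. By the induction hypothesis, $P(\rho)\le f_1(s)\,\gamma^{m-1}M(\rho)^\epsilon$, with

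$$
f_1(s)=(8/9)^\epsilon\big[s^{1-\epsilon/2}+(1-s)^{1-\epsilon/2}\big]^2 . \tag{20}
$$

Second, $P(\rho)=\mathrm{Tr}[(\rho\otimes\rho)(\frac34+\frac14F)^{\otimes m}]$, and $\frac34+\frac14F=\frac12+\frac32\int d\phi\;\phi\otimes\phi$ for the uniform probability measure $d\phi$. Hence

$$
P(\rho)=\frac12P(\mathrm{Tr}_1\rho)+\frac32\int d\phi\,P(\rho_\phi).
$$

The number $p=\mathrm{Tr}\,\rho_\phi$ is uniformly distributed on $[s,1-s]$. Denoting its average by a bar, we obtain $P(\rho)\le f_2(s)\,\gamma^{m-1}M(\rho)^\epsilon$, with

$$
f_2(s)=\frac12+\frac32\,(8/9)^\epsilon\;\overline{p^{\,2-\epsilon}} . \tag{21}
$$

On $[0,1/2]$, $f_1$ increases by concavity of $p^{1-\epsilon/2}$, and $f_2$ decreases by convexity of $p^{2-\epsilon}$. It is thus enough to check both at one point, which we take to be $s=0.015$. We have $(8/9)^{0.05}<0.99413$, $0.015^{0.975}<0.01667$, $0.985^{0.975}<0.98538$ and $0.985^{2.95}<0.9564$. Therefore

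$$
f_1<0.99413\times1.00205^2<\gamma,\qquad f_2<\frac12+\frac32\times\frac{0.99413\times0.9564}{2.95\times0.97}<\gamma .
$$

So $\min(f_1,f_2)<\gamma$ for every $s$, and Eq. (19) follows. Combining Eqs. (16), (18) and (19), we find

$$
\lambda^2\le\Big(\frac32\,\gamma^{20/21}\Big)^n<1.498^{\,n}, \tag{22}
$$

which proves (ii). The gain is small and overtakes the prefactors of the earlier bounds only for large $n$. It does show that pure states cannot attain the exponent of the separable ball.

We now turn to the examples. The first one proves (iii), and is designed to nearly saturate Eq. (9) at every party. It is enough to treat qubits, since a block-positive operator remains so when extended by zero to larger local spaces. Let

$$
\tau=\frac13\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
E_0=\frac13\begin{pmatrix}2&0\\0&-1\end{pmatrix},\qquad
E_1=\frac13\begin{pmatrix}0&0\\2\sqrt2&0\end{pmatrix}. \tag{23}
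$$

The identity $(2a-b)^2+8ab=(2a+b)^2$ shows that, for every qubit state $\phi$, the numbers $u_j=\langle\phi|E_j|\phi\rangle/\langle\phi|\tau|\phi\rangle$ form a unit vector in $\mathbb C^2$. The normalization of the Bloch vector is exploited in a similar spirit in Ref. [13]. Our construction differs in the bias of $\tau$ and in the use of random coefficients.

For signs $\eta_y=\pm1$ indexed by $y\in\{0,1\}^n$, define

$$
G=\sum_y\eta_y\,E_{y_1}\otimes\cdots\otimes E_{y_n},\qquad
B=\max\Big|\sum_y\eta_y\,u^{(1)}_{y_1}\cdots u^{(n)}_{y_n}\Big|, \tag{24}
$$

the maximum being over unit vectors $u^{(i)}\in\mathbb C^2$. Then $|\langle\phi|G|\phi\rangle|\le B\langle\phi|\tau^{\otimes n}|\phi\rangle$ for every product state $\phi$. With $A=(G+G^\dagger)/2$, both operators

$$
W_\pm=B\,\tau^{\otimes n}\pm A \tag{25}
$$

are block-positive. Their traces add up to $2B$, so each is at most $2B$.

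The signs can be chosen to make $B$ small, by the standard argument for random multilinear forms [16], which also shows that random states have small overlap with all product states [17]. Take the signs independent and unbiased, and let $K=\lceil3n\ln5n\rceil$. For fixed $u^{(i)}$, the sum in Eq. (24) has a coefficient vector of unit length. By Khintchine's inequality, its absolute moment of order $2K$ is at most $(2K-1)!!\le K^K$. Its modulus therefore exceeds $e\sqrt K$ with probability at most $e^{-2K}$.

The unit sphere of $\mathbb R^D$ has a $\delta$-net of at most $(1+2/\delta)^D$ points. With $\delta=1/(2n)$, this gives at most $(5n)^{4n}$ tuples of net vectors. Moving one $u^{(i)}$ to the net changes the sum by at most $\delta B$, so $B$ is at most twice the maximum over these tuples. Except with probability $(5n)^{4n}e^{-2K}\le(5n)^{-2n}$, we thus have

$$
B\le2e\sqrt K<11\sqrt{n\ln5n}. \tag{26}
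$$

Fix such signs. Let $|\mathbf 0\rangle=|0\cdots0\rangle$, and let $|y|$ be the number of ones in $y$. Then $G|\mathbf 0\rangle=(2/3)^n\sum_y\eta_y2^{|y|/2}|y\rangle$, whereas $G^\dagger|\mathbf 0\rangle$ is a multiple of $|\mathbf 0\rangle$. The required state is one of

$$
|\psi_\pm\rangle=\frac{|\mathbf 0\rangle\pm|v\rangle}{\sqrt2},\qquad
|v\rangle=\frac1{\sqrt{3^n-1}}\sum_{y\ne\mathbf 0}\eta_y\,2^{|y|/2}|y\rangle . \tag{27}
$$

Indeed,

$$
\alpha\equiv\langle v|A|\mathbf 0\rangle=\frac12\Big(\frac23\Big)^n\sqrt{3^n-1}\ \ge\ 0.47\Big(\frac43\Big)^{n/2}. \tag{28}
$$

The expectation values of $A$ in $\psi_+$ and $\psi_-$ differ by $2\alpha$, so one of them has modulus at least $\alpha$. In that state, one of $W_\pm$ has expectation value at most $B-\alpha$. Eq. (3) gives $R\ge\alpha/(2B)-1/2$, this being trivial if $\alpha\le B$. Eqs. (26) and (28) now yield Eq. (6).

Our second example is the Haar-random state of statement (iv). Here a single operator supplies both the separable decomposition and the witness. The decomposition is the expansion in product states used in Refs. [1,18]. The idea of testing a random state against its own correlations appears, for tripartite Bell inequalities, in Ref. [19].

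Let $\mathcal D(X)=(q+1)X-I\,\mathrm{Tr}X$ act on one party. This map is self-adjoint, with eigenvalues $1$ and $q+1$, and its inverse is $X\mapsto q\int d\phi\,\langle\phi|X|\phi\rangle\,\phi$. Put

$$
Y=\mathcal D^{\otimes n}(\psi),\qquad b=\max_\phi|\langle\phi|Y|\phi\rangle|, \tag{29}
$$

where $\phi$ now runs over pure product states. Then

$$
bI+\psi=d\int d\phi\,\big(b+\langle\phi|Y|\phi\rangle\big)\,\phi
$$

is separable. Also, $bI-Y$ is block-positive, with trace $bd-1$. Hence, for every $\psi$,

$$
\frac{\langle\psi|Y|\psi\rangle}{bd}-\frac1d\le R(\psi)\le b. \tag{30}
$$

To bound $b$, fix $\phi$ and write $\langle\phi|Y|\phi\rangle=\langle\psi|Q|\psi\rangle$ with $Q=\mathcal D^{\otimes n}(\phi)$. Each factor of $Q$ has the eigenvalue $q$ once and the eigenvalue $-1$ with multiplicity $q-1$. The eigenvalues $\mu_j$ of $Q$ therefore satisfy

$$
\sum_j\mu_j=1,\qquad\sum_j\mu_j^2=(q^2+q-1)^n=d^2\kappa^n,\qquad|\mu_j|\le d. \tag{31}
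$$

Represent $|\psi\rangle$ as $|\xi\rangle/\|\xi\|$, where $\xi$ is a standard complex Gaussian vector. Then $\langle\xi|Q|\xi\rangle-1=\sum_j\mu_j(\zeta_j-1)$, with independent exponential variables $\zeta_j$ of unit mean. For $|t|\le1/2$, we have $\mathbb E\,e^{t(\zeta_j-1)}\le e^{t^2}$. Chernoff's bound, with the parameter $\sqrt L/(d\kappa^{n/2})$, gives

$$
\Pr\Big[\,|\langle\xi|Q|\xi\rangle-1|>2\sqrt L\,d\,\kappa^{n/2}\Big]\le2e^{-L}, \tag{32}
$$

provided that $4L\le\kappa^n$, which holds for large $n$.

Take a net with $\delta=1/(4n)$ on the unit sphere of each party. This gives at most $(9n)^{2qn}$ product states. Moving one factor of $\phi$ to the net changes its projector by at most $2\delta$ in the trace norm, and so changes $\langle\phi|Y|\phi\rangle$ by at most $2\delta b$. Again, $b$ is at most twice the maximum over the net. Both $2(9n)^{2qn}e^{-L}$ and $\Pr[\|\xi\|^2<d/2]$ tend to zero. With probability tending to one, therefore,

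$$
b\le\frac4d\big(1+2\sqrt L\,d\,\kappa^{n/2}\big)\le12\sqrt L\,\kappa^{n/2}. \tag{33}
$$

Next, $\langle\psi|Y|\psi\rangle=h^2$, where $h=\|(\mathcal D^{1/2})^{\otimes n}(\psi)\|_2$. Using $\mathbb E\,\psi\otimes\psi=(1+F^{\otimes n})/[d(d+1)]$, we obtain

$$
\mathbb E\,h^2=\mathbb E\,\mathrm{Tr}\big[(\psi\otimes\psi)\big((q+1)F-1\big)^{\otimes n}\big]=\frac{1+d^2\kappa^n}{d+1}\ge\frac{d\kappa^n}2 . \tag{34}
$$

As a function of $|\psi\rangle$, $h$ has Lipschitz constant at most $2(q+1)^{n/2}$. The Poincaré inequality on the unit sphere of $\mathbb C^d$ bounds the variance of a function by its squared Lipschitz constant divided by $2d-1$ [20]. Hence

$$
\frac{\mathrm{Var}\,h}{\mathbb E\,h^2}\le8\Big(\frac{q+1}{q^2+q-1}\Big)^n\to0 . \tag{35}
$$

By Chebyshev's inequality, $h^2\ge d\kappa^n/4$ with probability tending to one. Inserting this and Eq. (33) in Eq. (30) proves Eq. (7). For qubits, $\kappa=5/4$, so a typical state has $x_S=5^{-n/2}$ up to a polynomial factor.

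Two comments are in order. By the bipartite result of Ref. [4], every Werner-type state is separable across each cut of the parties into two groups once $T\ge g/\ln3$. In both examples there is thus an exponentially wide range of temperatures, $g/\ln3\le T<T_S$, in which the thermal state is entangled although no single cut reveals it.

The states in Eq. (27) also admit efficient preparation. Only moments of order $2K$ entered Eq. (26), so $2K$-wise independent signs suffice. Such signs are given by one bit of a random polynomial of degree less than $2K$ over the field with $2^n$ elements. The state is then a superposition of two product states followed by a diagonal sign operation, and it can be prepared with ancillas and a number of gates polynomial in $n$.

In summary, we have shown that the highest separability temperature of an $n$-partite Werner-type state is, up to polynomial factors, at least $g(4/3)^{n/2}$ and at most $g(3/2)^{n/2}$ in all local dimensions, and at most $g\,1.498^{n/2}$ for qubits. The corresponding earlier bases were $9/8$ from below and $2-1/q$ from above. We have also determined the exact exponents for the typical separability temperature and for the radius of the separable ball. The exact exponent for the most robust state is not determined here. Eq. (13), with $S$ containing all parties, shows that no witness of unit trace maps a product state to a vector longer than $(4/3)^{n/2}$, so that the mechanism of our first example cannot give more. Whether $4/3$ is the true base remains open.

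**References**

[1] Braunstein S L, Caves C M, Jozsa R, Linden N, Popescu S and Schack R 1999 *Phys. Rev. Lett.* **83** 1054

[2] Abe S, Usha Devi A R and Rajagopal A K 2008 The thermostatistical aspect of Werner-type states and quantum entanglement *Preprint* (arXiv, March 2008)

[3] Werner R F 1989 *Phys. Rev.* A **40** 4277

[4] Vidal G and Tarrach R 1999 *Phys. Rev.* A **59** 141

[5] Horodecki M, Horodecki P and Horodecki R 2001 *Phys. Lett.* A **283** 1

[6] Dür W and Cirac J I 2000 *Phys. Rev.* A **61** 042314

[7] Gurvits L and Barnum H 2002 *Phys. Rev.* A **66** 062311

[8] Gurvits L and Barnum H 2003 *Phys. Rev.* A **68** 042312

[9] Gurvits L and Barnum H 2005 *Phys. Rev.* A **72** 032322

[10] Hildebrand R 2005 *Preprint* quant-ph/0503194; 2006 *Preprint* quant-ph/0601201

[11] Wen R Y, Parez G, Lyu L, Witczak-Krempa W and Kempf A 2024 *Preprint* arXiv:2410.05400

[12] Aubrun G and Szarek S J 2006 *Phys. Rev.* A **73** 022109 (quant-ph/0503221)

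[13] Slote J, Volberg A and Zhang H 2026 *Preprint* arXiv:2608.04411

[14] Harrow A W and Montanaro A 2013 *J. ACM* **60** 3

[15] Soleimanifar M and Wright J 2022 Testing matrix product states *Proc. ACM-SIAM Symposium on Discrete Algorithms*

[16] Kahane J-P 1985 *Some Random Series of Functions* 2nd edn (Cambridge: Cambridge University Press)

[17] Gross D, Flammia S T and Eisert J 2009 *Phys. Rev. Lett.* **102** 190501

[18] Rungta P, Munro W J, Nemoto K, Deuar P, Milburn G J and Caves C M 2000 *Preprint* quant-ph/0001075

[19] Briët J and Vidick T 2013 *Commun. Math. Phys.* **321** 181

[20] Ledoux M 2001 *The Concentration of Measure Phenomenon* (Providence, RI: American Mathematical Society)
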